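\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Prob}{{\mathbb{P}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\op}[1]{\|{#1}\|_{L^p\to L^q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{hoch}{Hochman's inverse theorem}
\newtheorem{defn}{Definition}

\begin{document}

\title{The $L^p$ improving range of self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all contraction ratios outside a set of Hausdorff dimension zero, we
determine, apart from its boundary, the set of $(p,q)$ for which convolution
with a Cantor--Lebesgue measure, or any other homogeneous self-similar measure
on the line, maps $L^p$ into $L^q$.
\end{abstract}

\maketitle

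\section{Introduction}

Let $0<\lambda<1$, and let $\omega$ be a probability measure on $\R$ whose
support $D$ is finite and has at least two points. Let $\mu$ be the law of
\[
   \sum_{j=1}^{\infty}\lambda^{j-1}w_j,
\]
where the digits $w_j$ are independent with law $\omega$. When $\omega$ is
uniform on $\{0,1\}$, $\mu$ is a Bernoulli convolution, and for $\lambda<1/2$ it
is the Cantor--Lebesgue measure of ratio $\lambda$. The \emph{type set} of $\mu$
consists of the points $(1/p,1/q)$ for which
\begin{align}\label{main}
   \|\mu*f\|_{L^q(\R)}\leq C\|f\|_{L^p(\R)}
\end{align}
holds with $C$ independent of $f$. The problem of finding the type set of a
Cantor--Lebesgue measure goes back to Oberlin \cite{O1,O2}. It is the basic
fractal instance of Stein's question \cite{St} of which measures improve $L^p$.

Two kinds of results are available.

First, \eqref{main} is known to hold for some $q>p$. Oberlin \cite{O1} proved
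this for the middle-thirds measure, and Christ \cite{Ch} proved it for every
Cantor--Lebesgue measure. These arguments and their successors give sufficient
conditions which do not meet the known necessary ones.

Second, when $p=1$, the inequality says that $\mu$ has a density in $L^q$. This
edge of the problem was settled by Shmerkin \cite{Sh2}, up to the critical
exponent and for $\lambda$ outside a set of dimension zero, following the work
of Hochman \cite{H}. For a singular measure, however, the edge carries no
estimates with $q>1$.

As far as we know, the range of $1<p<q<\infty$ in \eqref{main} has not been found
for any $\lambda<1/2$. We will show that for all $\lambda$ outside a set of
dimension zero it is decided by a single digit. Namely, \eqref{main} holds if
\[
   \|\omega\|_{\ell^p\to\ell^q}<\lambda^{1/p-1/q},
\]
and it fails if the opposite strict inequality holds. For Cantor--Lebesgue
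measures, the left side is the norm of the two-point average
$f\mapsto\frac12(f(\cdot)+f(\cdot-1))$ from $\ell^p(\Z)$ to $\ell^q(\Z)$. The
proof passes back and forth many times between the two halves of a nearly
extremal pair, as in Christ's method of refinements \cite{CCC}, and applies
Hochman's inverse theorem for entropy to the resulting path.

{\bf Notation.} Throughout, $1<p<q<\infty$, logarithms are to base $2$, and
\[
   a=\tfrac1p,\qquad b=1-\tfrac1q,\qquad s=a+b-1=\tfrac1p-\tfrac1q,\qquad
   h=\log\tfrac1\lambda .
\]
Thus $0<s<\min(a,b)$ and $a,b<1$. Constants implicit in $\lesssim$ and $O(\cdot)$
may depend on $\lambda,\omega,p,q$, and further dependence is shown by
subscripts. We write $\op{\nu}$ for the norm of convolution with $\nu$, and we set
$\varphi_\delta=\delta^{-1}1_{[0,\delta]}$. For a word $w\in D^n$ we put
\[
   \pi(w)=\sum_{j=1}^n\lambda^{j-1}w_j,\qquad \omega(w)=\prod_{j=1}^n\omega(w_j),
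\]
and $\omega_n$ denotes the image of $\omega^{\otimes n}$ under $\pi$.

\section{Discrete convolution inequalities}

Let $\nu\geq0$ be a finitely supported measure on an abelian group $G$, which we
regard as discrete even when $G=\R$. The norm of convolution with $\nu$ from
$\ell^p(G)$ to $\ell^q(G)$ is
\[
   \|\nu\|=\sup_{f,g}\Lambda_\nu(f,g),\qquad
   \Lambda_\nu(f,g)=\sum_{x,c\in G}f(x)\,\nu(c)\,g(x+c),
\]
where $f,g\geq0$ and $\|f\|_{1/a}=\|g\|_{1/b}=1$. Since $a+b>1$, H\"older's
inequality gives
\begin{align}\label{holder}
   \sum_i\alpha_i^a\beta_i^b\leq\Big(\sum_i\alpha_i\Big)^a\Big(\sum_i\beta_i\Big)^b
\end{align}
for non-negative summable sequences. The inequality is strict if at least two of
the $\alpha_i$ and one of the $\beta_i$ are positive.

\begin{lemma}\label{L:push}
If $\theta:G\to G'$ is a homomorphism, then $\|\theta_*\nu\|\geq\|\nu\|$, with
equality when $\theta$ is injective. Moreover,
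$\|\nu\otimes\nu'\|=\|\nu\|\,\|\nu'\|$.
\end{lemma}

\begin{proof}
The functions $f'=(\theta_*f^{1/a})^a$ and $g'=(\theta_*g^{1/b})^b$ have the same
norms as $f$ and $g$. Applying \eqref{holder} on each fibre of $\theta$ shows that
$\Lambda_{\theta_*\nu}(f',g')\geq\Lambda_\nu(f,g)$. If $\theta$ is injective, we
get the reverse inequality by estimating on each coset of $\theta(G)$ and summing
with \eqref{holder}. For the tensor product, the lower bound comes from product
functions. The upper bound follows by applying the inequality for $\nu'$ in the
second variable, and then the inequality for $\nu$ to the functions
$\|f(x,\cdot)\|_{1/a}$ and $\|g(x,\cdot)\|_{1/b}$.
\end{proof}

The measure $\omega_{n+m}$ is the image of $\omega_n\otimes\omega_m$ under
$(x,y)\mapsto x+\lambda^ny$. Hence $\|\omega_{n+m}\|\geq\|\omega_n\|\,\|\omega_m\|$,
and we may define
\begin{align}\label{defN}
   N_\lambda:=\lim_{n\to\infty}\|\omega_n\|^{1/n}=\sup_n\|\omega_n\|^{1/n}\geq\|\omega\|.
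\end{align}
Let $\Gamma$ be the group generated by $D$. If $\lambda$ is not a root of a nonzero
polynomial with coefficients in $\Gamma$, then $\pi$ is injective on $\Gamma^n$.
Therefore
\begin{align}\label{generic}
   N_\lambda=\|\omega\|\quad\text{for all $p,q$, unless $\lambda$ lies in a fixed countable set.}
\end{align}

We regard $\|\omega\|$ as a function on the open triangle $0<1/q<1/p<1$, and we let
$P_\lambda$ be the subset on which $\|\omega\|<\lambda^s$.

\begin{lemma}\label{L:region}
The set $P_\lambda$ is open, convex and nonempty, and its closure in the triangle
is $\{\|\omega\|\leq\lambda^s\}$.
\end{lemma}

\begin{proof}
By the Riesz--Thorin theorem, $\log\|\omega\|+sh$ is convex, hence continuous. So it
is enough to show that it is negative somewhere. Suppose not. Take $a=b$, let
$s\to0$, and choose unit vectors $f,g$ with $\Lambda_\omega(f,g)\geq\lambda^{2s}$.
Since
\begin{align}\label{supf}
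   \Lambda_\omega(f,g)\leq\|f\|_q\leq\|f\|_\infty^{ps},
\end{align}
we have $\|f\|_\infty\geq\lambda^2$. On the other hand $\|f\|_2,\|g\|_2\leq1$, so
$\|\omega*f\|_2\to1$ and
\[
   \tfrac12\sum_{c,c'}\omega(c)\omega(c')\|f(\cdot-c)-f(\cdot-c')\|_2^2
   =\|f\|_2^2-\|\omega*f\|_2^2\to0.
\]
Thus $f\geq\lambda^2/2$ on longer and longer arithmetic progressions, which
contradicts $\|f\|_2\leq1$.
\end{proof}

\section{Separated ratios and statement of results}

The necessary condition holds for every ratio.

\begin{theorem}\label{nec}
If \eqref{main} holds, then $\|\omega\|\leq N_\lambda\leq\lambda^{1/p-1/q}$.
\end{theorem}

Our main result is the following converse.

\begin{theorem}\label{suff}
There is a set $\mathcal E\subset(0,1)$ of Hausdorff dimension zero, depending only
on $D$, such that \eqref{main} holds whenever $\lambda\notin\mathcal E$ and
$\|\omega\|<\lambda^{1/p-1/q}$.
\end{theorem}

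Together with Lemma~\ref{L:region}, these theorems identify the type set.

\begin{cor}
If $\lambda\notin\mathcal E$, then the part of the type set of $\mu$ with
$1<p<q<\infty$ lies between $P_\lambda$ and its closure.
\end{cor}

Theorem~\ref{suff} will be deduced from a statement about individual ratios.

\begin{defn}
Let $D_r$ be the set of sums of $r$ elements of $D-D$. We call $\lambda$
\emph{separated} if for each $r$ there is an integer $M$ such that, for infinitely
many $k$, every polynomial $Q$ of degree less than $k$ with coefficients in $D_r$
satisfies $Q(\lambda)=0$ or $|Q(\lambda)|\geq\lambda^{Mk}$.
\end{defn}

If $\lambda$ and the digits are algebraic, then $\lambda$ is separated, by the
Liouville-type bound used in the proof of \cite[Theorem~1.5]{H}. We will see that
for any $D$, the ratios which are not separated form a set of dimension zero.

\begin{theorem}\label{growth}
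If $\lambda$ is separated, then
\[
   \lim_{\delta\to0}\frac{\log\op{\mu*\varphi_\delta}}{\log(1/\delta)}
   =\max\Big\{0,\ \frac1p-\frac1q-\frac{\log N_\lambda}{\log\lambda}\Big\}.
\]
\end{theorem}

The last theorem is elementary. Its first part covers the middle-thirds measure,
and its second part shows that $\mathcal E$ cannot be taken to be empty.

\begin{theorem}\label{arith}
{\rm(i)} If $1/\lambda$ and the digits are integers, then \eqref{main} holds if and
only if $N_\lambda\leq\lambda^{1/p-1/q}$.

{\rm(ii)} If $\omega$ is uniform on $\{0,1\}$ and $\lambda<1/2$ is algebraic, then
\eqref{main} fails at some point of $P_\lambda$.
\end{theorem}

We do not decide \eqref{main} on the boundary of $P_\lambda$ for
$\lambda\notin\mathcal E$. For algebraic ratios outside the scope of
Theorem~\ref{arith}(i), our sufficient condition is that of Theorem~\ref{growth},
which allows an arbitrarily small loss of derivatives.

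\section{Related work}

\subsection*{Cantor--Lebesgue measures.}
Oberlin's argument in \cite{O1} reduces \eqref{main} for the middle-thirds measure
to an inequality on $\Z/3\Z$, and Beckner, Janson and Jerison \cite{BJJ} developed
this approach. Hare \cite{Ha} and Dooley, Hare and Roginskaya \cite{DHR} extended
the qualitative theorem of \cite{Ch} to larger classes of measures. In the other
direction, testing \eqref{main} and its dual on short intervals gives
$\max(2^{1/q-1},2^{-1/p})\leq\lambda^s$ for a Cantor--Lebesgue measure. This amounts
to testing $\|\omega\|$ on point masses. We will see in Section~\ref{S:nec} that point
masses are never extremal, so Theorem~\ref{nec} is strictly stronger. For
$\lambda=1/3$, Oberlin \cite{O2} gave a necessary condition when $q=2$, and he showed
that on the circle the operator is a contraction whenever it is bounded.
Theorem~\ref{arith}(i) is a close relative of the latter result.

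\subsection*{Dimensions of self-similar measures.}
Hochman \cite{H} computed the dimension of exponentially separated self-similar
measures, and Shmerkin \cite[Theorem~6.2]{Sh2} computed their $L^q$ dimensions.
Shmerkin's formula is the analogue of Theorem~\ref{growth} for $p=1$. From these
papers we take the plan of comparing the scales $\lambda^k$ and $\lambda^{Mk}$ by
means of an inverse theorem. There the inverse theorem is applied to $\mu$ itself.
Here it has to be applied to an unknown extremizer, which has no self-similarity. The
use of Fourier decay to remove an $\eps$-loss follows \cite{Sh1}. Mosquera and
Shmerkin \cite{MS} and Rossi and Shmerkin \cite{RS} proved that convolution with such
measures increases $L^q$ dimension by a definite amount. A recent preprint \cite{OAI}
removes the separation hypothesis from Hochman's theorem. We do not know whether it
can be removed from Theorem~\ref{growth}.

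\subsection*{Refinements and entropy.}
The method of refinements \cite{CCC} led Tao and Wright \cite{TW} to the $L^p$
improving range of averages along curves. In that setting one parametrizes a large
part of an extremal set by a long path and bounds the multiplicity of the
parametrization. Section~\ref{S:growth} does the same with entropy in place of
measure, using conditionally independent trials as in \cite{T}. The entropy form of
a convolution inequality is a case of the duality in \cite{CC}.

\section{Proofs of Theorems~\ref{nec} and~\ref{arith}}\label{S:nec}

\begin{lemma}\label{L:disc}
Let $\delta$ be comparable to $\lambda^n$, and let $\omega_n^\delta$ be the image of
$\omega_n$ under $x\mapsto\lfloor x/\delta\rfloor$. Then
\[
   \max\big(1,\ \delta^{-s}\|\omega_n\|\big)\lesssim\op{\mu*\varphi_\delta}
   \lesssim\delta^{-s}\|\omega_n^\delta\|.
\]
\end{lemma}

\begin{proof}
Testing on a fixed large interval gives $\op{\mu*\varphi_\delta}\gtrsim1$. By
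self-similarity, $\mu*\varphi_\delta=\omega_n*\tau$, where $\tau$ is a probability
density bounded by $\delta^{-1}$ and supported in $I=[-C\delta,C\delta]$.

Given finitely supported $f,g\geq0$ on $\R$, define
\[
   \tilde f=\Big(\sum_xf(x)^{1/a}1_{x+I}\Big)^a,\qquad
   \tilde g=\Big(\sum_yg(y)^{1/b}1_{y+2I}\Big)^b.
\]
Their norms in $L^{1/a}$ and $L^{1/b}$ are $|I|^a\|f\|_{1/a}$ and
$|2I|^b\|g\|_{1/b}$. For $z\in I$ and $c,t\in\R$, \eqref{holder} gives
\[
   \tilde f(t)\,\tilde g(t+c+z)\geq\sum_xf(x)g(x+c)1_{x+I}(t).
\]
Integrating, we get
$\langle\omega_n*\tau*\tilde f,\tilde g\rangle\geq|I|\,\Lambda_{\omega_n}(f,g)$, which
is the remaining lower bound.

For the upper bound, let $f\in L^{1/a}$ and $g\in L^{1/b}$ be non-negative of norm
one, and let $f_i,g_i$ be their integrals over $[i\delta,(i+1)\delta)$. Then
$\|(f_i)\|_{1/a}\leq\delta^{1-a}$, $\|(g_i)\|_{1/b}\leq\delta^{1-b}$, and
\[
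   \langle\omega_n*\tau*f,g\rangle\leq\delta^{-1}\sum_{|j|\leq C+2}\ \sum_{i,c\in\Z}
   f_i\,\omega_n^\delta(c)\,g_{i+c+j}\lesssim\delta^{-s}\|\omega_n^\delta\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
We have $\op{\mu*\varphi_\delta}\leq\op{\mu}$. So \eqref{main} and
Lemma~\ref{L:disc} give $\|\omega_n\|\leq C'\lambda^{ns}$ for all $n$. Now use
\eqref{defN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arith}]
(i) Let $\delta=\lambda^n$. Then $\omega_n$ is supported in $\delta\Z$, so
$\|\omega_n^\delta\|=\|\omega_n\|\leq N_\lambda^n$. If $N_\lambda\leq\lambda^s$, then
Lemma~\ref{L:disc} bounds $\op{\mu*\varphi_\delta}$ uniformly in $n$, and \eqref{main}
follows. The converse is Theorem~\ref{nec}.

(ii) We first check that $\|\omega\|$ is attained on $\Z$. By \eqref{supf}, we may
translate a maximizing sequence and pass to a pointwise limit $(f,g)$ with $f\neq0$.
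Let $\alpha=\sum f^{1/a}$ and $\beta=\sum g^{1/b}$. Splitting $\Z$ into a long interval
and its complement, we obtain
\begin{align*}
   \|\omega\|&\leq\Lambda_\omega(f,g)+\|\omega\|(1-\alpha)^a(1-\beta)^b\\
   &\leq\|\omega\|\big(\alpha^a\beta^b+(1-\alpha)^a(1-\beta)^b\big).
\end{align*}
The strict form of \eqref{holder} forces $\alpha=\beta=1$, so $(f,g)$ is extremal.

If $f(x)=0$ and $g(x)+g(x+1)>0$, then raising $f(x)$ to a small value $t$ increases
$\Lambda_\omega$ by a multiple of $t$ and increases $\|f\|_p$ by $O(t^p)$. This
contradicts extremality. The same reasoning applies to $g$, so $f$ and $g$ are
positive on all of $\Z$.

Since $\lambda$ is algebraic, $\pi:\Z^n\to\R$ has a nontrivial kernel for some $n$. We
run the proof of Lemma~\ref{L:push} with $f^{\otimes n}$ and $g^{\otimes n}$. Then
\eqref{holder} is strict on every nonempty fibre, and hence $\|\omega_n\|>\|\omega\|^n$
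for all $1<p<q<\infty$.

Finally, $\|\omega\|\geq1/2>\lambda^s$ when $s$ is close to $1$. So by
Lemma~\ref{L:region}, $P_\lambda$ has a boundary point in the triangle, and there
$\|\omega_n\|>\|\omega\|^n=\lambda^{ns}$. By continuity, $\|\omega_n\|>\lambda^{ns}$ at
nearby points of $P_\lambda$, where Theorem~\ref{nec} rules out \eqref{main}.
\end{proof}

\section{Entropy at small scales I}

From now on, random variables take finitely many values. We write $H$ for Shannon
entropy and $I$ for mutual information. The word $w$ will be random, with an arbitrary
law which need not be $\omega^{\otimes n}$.

\begin{lemma}\label{L:dual}
Let $\theta$ map $D^n$ into an abelian group $G$. Then
$\log\|\theta_*\omega^{\otimes n}\|$ is the supremum, over random pairs
$(X,w)\in G\times D^n$, of
\[
   H(X,w)+\E\log\omega(w)-aH(X)-bH(X+\theta(w)).
\]
\end{lemma}

\begin{proof}
Write $f=\alpha^a$ and $g=\beta^b$, where $\alpha,\beta$ are finitely supported
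probability vectors. By the Gibbs variational principle,
$\log\sum_{x,w}f(x)\omega(w)g(x+\theta(w))$ is the maximum over $(X,w)$ of
\[
   H(X,w)+\E\log\omega(w)+a\,\E\log\alpha(X)+b\,\E\log\beta(X+\theta(w)).
\]
It remains to note that $\max_\alpha\E\log\alpha(X)=-H(X)$, and likewise for $\beta$.
\end{proof}

For real $x$ and an integer $t$, let $[x]_t=\lfloor2^tx\rfloor$. We put
$n'=\lfloor nh\rfloor$, so that $2^{-n'}$ is comparable to $\lambda^n$. For a random
pair $(X,w)\in\R\times D^n$, set $Y=X+\pi(w)$ and
\begin{align*}
   \Phi_n(X,w)={}&H([X]_{n'},w)+\E\log\omega(w)\\
   &-aH([X]_{n'})-bH([Y]_{n'})+snh.
\end{align*}
Let $\Psi_n$ be the supremum of $\Phi_n$. We write $\Phi_n(X,w\mid T)$ for the same
expression with every entropy conditioned on $T$. This is an average of values of
$\Phi_n$, so it is at most $\Psi_n$.

We will often use the following fact without comment. If, given the conditioning, each
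of two variables determines the other up to $O(1)$ possibilities, then exchanging them
alters an entropy by $O(1)$.

Since $H(w)+\E\log\omega(w)\leq0$, the first two terms of $\Phi_n$ add up to at most
$H([X]_{n'}\mid w)$. This is bounded both by $H([X]_{n'})$ and by $H([Y]_{n'})+O(1)$.
Averaging these bounds with weights $1-b$ and $b$, we get
\begin{align}\label{deficit}
   \Phi_n(X,w)\leq s\big(nh-H([X]_{n'})\big)+O(1).
\end{align}
In particular $\Psi_n$ is finite. Next let $\delta=2^{-n'}$. If $X\in\delta\Z$, then
$[Y]_{n'}=[X]_{n'}+[\pi(w)]_{n'}$. So Lemmas~\ref{L:disc} and~\ref{L:dual} give
\begin{align}\label{opPsi}
   1\lesssim\op{\mu*\varphi_\delta}\lesssim2^{\Psi_n}.
\end{align}

\begin{lemma}\label{L:chain}
Let $0\leq k\leq n$, write $w=(u,v)\in D^k\times D^{n-k}$, and let
$e=([X]_{k'},u,[Y]_{k'})$. Then
\begin{align*}
   \Phi_n(X,w)={}&\Phi_k(X,u)+\Phi_{n-k}(\lambda^{-k}X,v\mid e)\\
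   &-aI([X]_{n'};e\mid[X]_{k'})-bI([Y]_{n'};e\mid[Y]_{k'})+O(1).
\end{align*}
\end{lemma}

\begin{proof}
We have $Y=X+\pi(u)+\lambda^k\pi(v)$. So $[Y]_{k'}=[X+\pi(u)]_{k'}+O(1)$, and
$([X]_{k'},u)$ determines $e$ up to $O(1)$ possibilities. By the chain rule,
\begin{align*}
   H([X]_{n'},w)&=H([X]_{k'},u)+H([X]_{n'},v\mid e)+O(1),\\
   H([X]_{n'})&=H([X]_{k'})+H([X]_{n'}\mid e)+I([X]_{n'};e\mid[X]_{k'}),
\end{align*}
and the second identity also holds for $Y$. Given $e$, the variables $[X]_{n'}$ and
$[Y]_{n'}$ may be exchanged for $[\lambda^{-k}X]_{(n-k)'}$ and
$[\lambda^{-k}X+\pi(v)]_{(n-k)'}$. The lemma follows on collecting terms.
\end{proof}

Hence $\Psi_n\leq\Psi_k+\Psi_{n-k}+O(1)$, so the limit
\[
   \psi=\lim_{n\to\infty}\Psi_n/n
\]
exists. By \eqref{deficit} and \eqref{opPsi}, $0\leq\psi\leq sh$. Most of our work goes
into the following bound.

\begin{prop}\label{P:main}
If $\lambda$ is separated and $\psi>0$, then $\psi\leq\log N_\lambda+sh$.
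\end{prop}

Theorem~\ref{growth} is a consequence. Indeed, the proposition gives
$\psi\leq\max(0,\log N_\lambda+sh)$, so the upper bound follows from \eqref{opPsi} and
the lower bound from Lemma~\ref{L:disc}. (Changing $\delta$ by a bounded factor changes
$\op{\mu*\varphi_\delta}$ by a bounded factor.)

Here is an informal outline of the proof of the proposition. The quantity $\Psi_k-skh$
can exceed $\log\|\omega_k\|$ only because distinct sums of the numbers $\pm\pi(u)$,
$u\in D^k$, fall into the same interval of length $\lambda^k$. If an extremizer at the
much finer scale $\lambda^{Mk}$ made use of such coincidences, its fine structure would
be almost invariant under the differences of those sums. It would then have to look like
Lebesgue measure at many scales. By \eqref{deficit}, those scales would contribute
nothing to $\Phi_n$, whereas an extremizer must gain at the rate $\psi>0$ at almost
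every scale.

\section{Entropy at small scales II}

In this section we assume that $\psi>0$, and we put $\eps_0=\psi/(2h)$. For a real random
variable $Z$, or for its law, let $P_{t,m}(Z)$ be the probability that $[Z]_t$ takes a
value $z$ for which
\[
   H([Z]_{t+m}\mid[Z]_t=z)>(1-\eps_0)m.
\]

\begin{defn}
A sequence of random variables $Z=Z^{(n)}$, indexed by an infinite set of integers $n$,
is \emph{porous} if
\[
   \lim_{m\to\infty}\limsup_{n\to\infty}\frac1n\sum_{0\leq t\leq n'}P_{t,m}(Z)=0.
\]
\end{defn}

\begin{lemma}\label{L:porous}
If $\Phi_n(X,w)\geq\Psi_n-O(1)$ along a sequence of $n$, then $X$ and $Y$ are porous.
\end{lemma}

\begin{proof}
Fix $m$ and let $l=\lceil m/h\rceil$. Let $w^j$ consist of the first $j$ digits of $w$,
let $v^j$ consist of the next $l$ digits, and put $A_j=\Phi_j(X,w^j)$. By
Lemma~\ref{L:chain},
\[
   B_j:=\Psi_l-(A_{j+l}-A_j)+C\geq0,\qquad 0\leq j\leq n-l,
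\]
for a suitable constant $C$. The same lemma gives $A_j\geq\Psi_n-O_l(1)$ for $j>n-l$,
while $A_j\leq O_l(1)$ for $j<l$. The sum of the $B_j$ telescopes, and so
\begin{align}\label{sumB}
   \sum_jB_j\leq n(\Psi_l-l\psi+C)+o(n).
\end{align}

Now let $t\geq0$ be such that $j=\lfloor t/h\rfloor\leq n-l$. This excludes $O_m(1)$ of
the integers $t\leq n'$. Note that $t=j'+O(1)$ and $t+m=(j+l)'+O(1)$. We apply
Lemma~\ref{L:chain} to $(X,w^{j+l})$, split after $j$ digits, and we let $T=(e,[X]_t)$.
Since $e$ determines $T$ up to $O(1)$ possibilities,
\[
   A_{j+l}-A_j\leq\E F-aJ+O(1),\qquad J=I([X]_{t+m};T\mid[X]_t),
\]
where $F=F(T)$ is the value of $\Phi_l$ at the conditional law of $(\lambda^{-j}X,v^j)$
given $T$. We have $F\leq\Psi_l$, and by \eqref{deficit},
\[
   F(\tau)\leq s\big(m-H([X]_{t+m}\mid T=\tau)\big)+O(1).
\]
Let $\Omega$ be the event whose probability is $P_{t,m}(X)$. It is determined by $[X]_t$.
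Averaging the last inequality over $\Omega$ gives
\[
   \E[1_\Omega F]\leq s\eps_0m\,\Prob(\Omega)+sJ+O(1).
\]
We use $F\leq\Psi_l$ off $\Omega$. Since $s\leq a$, it follows that
\[
   (\Psi_l-\eps_0m)\,P_{t,m}(X)\leq B_j,
\]
provided that $C$ was chosen large enough. For large $m$ we have
$\Psi_l-\eps_0m\geq\psi l/3$. Each $j$ arises from $O(1)$ values of $t$. Thus
\eqref{sumB} yields
\[
   \limsup_{n\to\infty}\frac1n\sum_{t\leq n'}P_{t,m}(X)
   \lesssim\frac{\Psi_l-l\psi+C}{\psi l},
\]
which tends to $0$ as $m\to\infty$.

Replacing $(X,w,a,b)$ by $(Y,-w,b,a)$, and $\omega$ by its reflection, changes $\Phi_n$
and $\Psi_n$ by $O(1)$. So the same argument applies to $Y$.
\end{proof}

For a probability measure $\rho$ on $\R$, let $H_L(\rho)$ be the entropy of $[x]_L$ when
$x$ has law $\rho$. A \emph{level $i$ component} of $\rho$ is the law of $2^ix-[x]_i$
given $[x]_i$, where $[x]_i$ is chosen at random according to $\rho$. The following is
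\cite[Theorem~2.7]{H}.

\begin{hoch}
For all $\eps>0$ and $m\geq1$ there is $\eta>0$ such that the following holds for all
large $L$. Let $\rho,\sigma$ be probability measures on $[0,1]$ with
$H_L(\rho*\sigma)<H_L(\rho)+\eta L$. Then there are disjoint sets
$\mathcal I,\mathcal J\subset\{1,\ldots,L\}$, with
$|\mathcal I\cup\mathcal J|>(1-\eps)L$, such that
\begin{itemize}
\item for $i\in\mathcal I$, a level $i$ component of $\rho$ has $H_m>(1-\eps)m$ with
probability greater than $1-\eps$;
\item for $i\in\mathcal J$, a level $i$ component of $\sigma$ has $H_m<\eps m$ with
probability greater than $1-\eps$.
\end{itemize}
\end{hoch}

Suppose that $\eps<\eps_0$, so that also $\eps<1/2$. Then
$|\mathcal I|\leq2\sum_{i\leq L}P_{i,m}(\rho)$. By the chain rule, $H_L(\sigma)$ equals,
up to $O(m)$, the sum over $i\leq L$ of the mean of $H_m/m$ over the level $i$ components
of $\sigma$. Each term is at most $1$, and those with $i\in\mathcal J$ are at most
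$2\eps$. So under the hypotheses of the theorem,
\begin{align}\label{hochman}
   H_L(\sigma)\leq2\sum_{i=1}^LP_{i,m}(\rho)+3\eps L+O(m).
\end{align}
We need a version for summands which are only weakly dependent.

\begin{lemma}\label{L:inverse}
Let $(Z,S,T)$ be a sequence of random variables indexed by $n$, with $Z,S$ real, and let
$0\leq t_0\leq n'$. Assume that $Z$ is porous, that $T$ determines $[Z]_{t_0}$, and that
\begin{align}
   I([Z]_{n'};S,T\mid[Z]_{t_0})&=o(n),\label{weakind}\\
   H([Z+S]_{n'}\mid T)&\leq H([Z]_{n'}\mid[Z]_{t_0})+o(n).\label{nogrowth}
\end{align}
Then $H([S]_{n'}\mid[S]_{t_0},T)=o(n)$.
\end{lemma}

\begin{proof}
Fix $\eps<\eps_0$ and $m$, let $\eta$ be given by the inverse theorem, and fix a large
$L$. Sums over $t$ will run over $t_0,t_0+L,t_0+2L,\ldots$, subject to $t+L\leq n'$. Let
$U_t=([Z]_t,[S]_t,T)$. Let $\rho_t$ be the law of $2^tZ-[Z]_t$ given $[Z]_t$, and let
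$\sigma_t$ be the law of $2^tS-[S]_t$ given $U_t$. These are random measures on $[0,1)$.

By \eqref{weakind} and the chain rule,
\[
   \sum_tI([Z]_{t+L};[S]_{t+L},T\mid[Z]_t)=o(n).
\]
The term with index $t$ is the mean relative entropy of one law on $2^{2L}$ points with
respect to another. The first is the joint law, given $U_t$, of the binary digits of $Z$
and $S$ in positions $t+1,\ldots,t+L$. The second is the law of the first $L$ digits under
$\rho_t\otimes\sigma_t$. Since $L$ is fixed, Pinsker's inequality and the uniform
continuity of entropy give
\[
   \sum_t\E H_L(\rho_t*\sigma_t)\leq\sum_tH([Z+S]_{t+L}\mid U_t)+O(n/L)+o(n).
\]
The variable $U_t$ determines $[Z+S]_t$ up to two possibilities, so the sum on the right is
at most $H([Z+S]_{n'}\mid T)+O(n/L)$. Also
$\sum_t\E H_L(\rho_t)\geq H([Z]_{n'}\mid[Z]_{t_0})-L$. Hence, by \eqref{nogrowth},
\[
   \sum_t\E\big[H_L(\rho_t*\sigma_t)-H_L(\rho_t)\big]\leq O(n/L)+o(n).
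\]
By concavity of entropy, the quantity in brackets is at least $-O(1)$. So the expected
number of $t$ for which it is at least $\eta L$ is $O(n/(\eta L^2))+o(n)$. For these $t$ we
use $H_L(\sigma_t)\leq L$, and for the others we use \eqref{hochman}. Since
$\E P_{i,m}(\rho_t)=P_{t+i,m}(Z)$, we obtain
\[
   \sum_tH([S]_{t+L}\mid U_t)\leq2\sum_{i\leq n'}P_{i,m}(Z)
   +O\Big(\eps+\frac mL+\frac1{\eta L}\Big)n+o(n).
\]
Removing $[Z]_t$ from the conditioning increases the left side by
\[
   \sum_tI([S]_{t+L};[Z]_t\mid[S]_t,T)\leq I(S;[Z]_{n'}\mid T)=o(n),
\]
and the resulting sum is at least $H([S]_{n'}\mid[S]_{t_0},T)-L$. Divide by $n$, and let
$n\to\infty$, $L\to\infty$, $m\to\infty$ and $\eps\to0$, in that order.
\end{proof}

\section{Proof of Theorem~\ref{growth}}\label{S:growth}

It remains to prove Proposition~\ref{P:main}. Fix $r\geq1$, and take $M\geq2$ and an
infinite set of $k$ as in the definition of separation. We let $k\to\infty$ through this
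set and put
\[
   n=Mk,\qquad\delta=2^{-n'}.
\]
In this section, the terms $O(\cdot)$ and $o(k)$ may depend on $r$ and $M$.

Choose $(X,w)$ with $\Phi_n(X,w)\geq\Psi_n-O(1)$. After rounding, we may assume that
$X\in\delta\Z$. Write $w=(u,v)$ and define $e$ as in Lemma~\ref{L:chain}. Since
$\Psi_n=\Psi_k+\Psi_{n-k}+o(k)$, each of the four terms in that lemma is within $o(k)$ of
its upper bound. That is,
\begin{align}
   \Phi_k(X,u)&=\psi k+o(k),\label{coarse}\\
   \Phi_{n-k}(\lambda^{-k}X,v\mid e)&=\Psi_{n-k}+o(k),\label{fine}\\
   I([X]_{n'};e\mid[X]_{k'})+I([Y]_{n'};e\mid[Y]_{k'})&=o(k).\label{info}
\end{align}

\subsection{A path through the extremizer}
Let $\hat Y=\delta[Y]_{n'}$. We construct random points $Z_0,\ldots,Z_r\in\delta\Z$ and
random words $W_i=(u_i,v_i)\in D^k\times D^{n-k}$ as follows. The triple
$E_i=(Z_{i-1},W_i,Z_i)$ has the law of $(X,w,\hat Y)$ when $i$ is odd, and the law of
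$(\hat Y,w,X)$ when $i$ is even. Given $Z_{i-1}$, it is chosen independently of
$E_1,\ldots,E_{i-1}$. Thus
\[
   Z_i=Z_{i-1}+(-1)^{i-1}\big(\pi(u_i)+\lambda^k\pi(v_i)\big)+O(\delta),
\]
and each $Z_i$ is porous by Lemma~\ref{L:porous}. The coarse data of the path are
\[
   \zeta_i=[Z_i]_{k'},\qquad e_i=(\zeta_{i-1},u_i,\zeta_i),\qquad
   \gamma_i=(\zeta_0,e_1,\ldots,e_i).
\]
By \eqref{info},
\begin{align}\label{info2}
   I(Z_{i-1};e_i\mid\zeta_{i-1})+I(Z_i;e_i\mid\zeta_i)=o(k).
\end{align}

We claim that
\begin{align}
   I(Z_i;\gamma_i\mid\zeta_i)&=o(k),&&0\leq i\leq r,\label{markov1}\\
   I(e_i;\gamma_{i-1}\mid\zeta_{i-1})+I(E_i;\gamma_{i-1}\mid e_i)&=o(k),&&1\leq i\leq r.\label{markov2}
\end{align}
The case $i=0$ of \eqref{markov1} is trivial. By the chain rule and conditional
independence, the left side of \eqref{markov2} equals
\[
   I(E_i;\gamma_{i-1}\mid\zeta_{i-1})=I(Z_{i-1};\gamma_{i-1}\mid\zeta_{i-1}).
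\]
So \eqref{markov1} for $i-1$ implies \eqref{markov2} for $i$. Then
\[
   I(Z_i;\gamma_i\mid\zeta_i)=I(Z_i;e_i\mid\zeta_i)+I(Z_i;\gamma_{i-1}\mid e_i)=o(k),
\]
which closes the induction.

\subsection{Subtracting the coarse displacement}
Define
\[
   S_i=\sum_{j=1}^i(-1)^{j-1}\pi(u_j),\qquad R_i=Z_i-S_i.
\]
Note that $S_i$ is not rounded, that it is a function of $\gamma_i$, and that
\begin{align}\label{location}
   S_i=Z_i-Z_0+O(\lambda^k).
\end{align}

\begin{lemma}\label{L:R}
For $0\leq i\leq r$, we have $H([R_i]_{n'}\mid\zeta_0)\leq H(Z_i\mid\zeta_i)+o(k)$.
\end{lemma}

\begin{proof}
Let $x_i=H([R_i]_{n'}\mid\zeta_0)-H(Z_i\mid\zeta_i)$, so that $x_0=0$. Put
$K=\E\log\omega(v)+s(n-k)h$.

Suppose that $i$ is odd. Then $R_i=R_{i-1}+\lambda^k\pi(v_i)+O(\delta)$, so
\begin{align*}
   \Psi_{n-k}&\geq\Phi_{n-k}(\lambda^{-k}R_{i-1},v_i\mid\zeta_0)\\
   &=H(v_i\mid[R_i]_{n'},\zeta_0)+(1-b)H([R_i]_{n'}\mid\zeta_0)\\
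   &\qquad-aH([R_{i-1}]_{n'}\mid\zeta_0)+K+O(1).
\end{align*}
Expanding \eqref{fine} in the same way and using \eqref{info2}, we find that
\begin{align*}
   \Psi_{n-k}={}&H(v_i\mid Z_i,e_i)+(1-b)H(Z_i\mid\zeta_i)\\
   &-aH(Z_{i-1}\mid\zeta_{i-1})+K+o(k).
\end{align*}
The pair $(Z_i,\gamma_i)$ determines $R_i$ and $\zeta_0$. So by \eqref{markov2},
\[
   H(v_i\mid[R_i]_{n'},\zeta_0)\geq H(v_i\mid Z_i,\gamma_i)\geq H(v_i\mid Z_i,e_i)-o(k).
\]
Subtracting, we get $(1-b)x_i\leq ax_{i-1}+o(k)$.

If $i$ is even, then $R_{i-1}=R_i+\lambda^k\pi(v_i)+O(\delta)$. The same computation,
starting from $\Phi_{n-k}(\lambda^{-k}R_i,v_i\mid\zeta_0)$, gives
$(1-a)x_i\leq bx_{i-1}+o(k)$. Since $a,b<1$ and $r$ is fixed, the lemma follows by
induction.
\end{proof}

\subsection{The endpoints determine the displacement}
We apply Lemma~\ref{L:inverse} with
\[
   Z=Z_i,\qquad S=-S_i,\qquad T=(\zeta_0,\zeta_i),\qquad t_0=k'.
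\]
Hypothesis \eqref{weakind} follows from \eqref{markov1}, because $S$ and $T$ are functions
of $\gamma_i$. Hypothesis \eqref{nogrowth} follows from Lemma~\ref{L:R}. By
\eqref{location}, $T$ determines $[S]_{k'}$ up to $O(1)$ possibilities. We conclude that
$H([S]_{n'}\mid T)=o(k)$.

Any two values of $S_i$ differ by $Q(\lambda)$, for a polynomial $Q$ of degree less than $k$
with coefficients in $D_r$. By separation, distinct values are at least
$\lambda^{Mk}\geq\delta/2$ apart. So $[S]_{n'}$ determines $S_i$ up to $O(1)$ possibilities,
and
\begin{align}\label{lift}
   H(S_i\mid\zeta_0,\zeta_i)=o(k),\qquad0\leq i\leq r.
\end{align}
This is the only place in the proof where separation is used.

\subsection{Back to $\omega_k$}
Let $\kappa_i=I(\zeta_i;\zeta_0)$. By \eqref{deficit} and \eqref{coarse},
\[
   \kappa_0=H([X]_{k'})\leq kh+o(k).
\]
Since $\kappa_r\geq0$, there is an $i\in\{1,\ldots,r\}$ with
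\begin{align}\label{pigeon}
   \kappa_{i-1}-\kappa_i\leq kh/r+o(k).
\end{align}

Suppose first that $i$ is odd, so that $S_i=S_{i-1}+\pi(u_i)$ exactly. We apply
Lemma~\ref{L:dual} to the law of $(S_{i-1},u_i)$ given $\zeta_0$, and average. This gives
\begin{align*}
   \log\|\omega_k\|\geq{}&H(S_{i-1},u_i\mid\zeta_0)+\E\log\omega(u)\\
   &-aH(S_{i-1}\mid\zeta_0)-bH(S_i\mid\zeta_0).
\end{align*}
By \eqref{lift}, for every $j$,
\[
   H(S_j\mid\zeta_0)\leq H(\zeta_j\mid\zeta_0)+o(k)=H(\zeta_j)-\kappa_j+o(k).
\]
By \eqref{location}, the triple $(\zeta_0,S_{i-1},u_i)$ determines $e_i$ up to $O(1)$
possibilities. So by \eqref{markov2},
\[
   H(S_{i-1},u_i\mid\zeta_0)\geq H(e_i\mid\zeta_0)-O(1)\geq H(e_i)-\kappa_{i-1}-o(k).
\]
Since $e_i$ has the law of $e$, these inequalities combine to give
\[
   \log\|\omega_k\|\geq\Phi_k(X,u)-skh+s\kappa_{i-1}-b(\kappa_{i-1}-\kappa_i)-o(k).
\]

If $i$ is even, then $S_{i-1}=S_i+\pi(u_i)$. We apply Lemma~\ref{L:dual} to $(S_i,u_i)$
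instead, and we reach the same inequality with $a$ in place of $b$.

In either case, \eqref{coarse} and \eqref{pigeon} yield
\[
   \log\|\omega_k\|\geq(\psi-sh-h/r)\,k-o(k).
\]
Thus $\log N_\lambda\geq\psi-sh-h/r$. As $r$ was arbitrary, Proposition~\ref{P:main} and
Theorem~\ref{growth} are proved. \qed

\section{Proof of Theorem~\ref{suff}}

The next lemma is a standard transversality argument; compare \cite[Theorem~1.8]{H}.

\begin{lemma}\label{L:sep}
The ratios which are not separated form a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
It suffices to fix $r$ and $\lambda_0<1$, and to treat the ratios $\lambda\leq\lambda_0$ for
which the definition fails for this $r$. Fix $\lambda_0<\lambda_1<\lambda_2<1$. The
constants below depend only on these numbers and on $D_r$.

Let $Q$ be a nonzero polynomial of degree less than $k$ with coefficients in $D_r$, and
write $Q(z)=z^jQ_0(z)$ with $Q_0(0)\neq0$. Then $|Q_0(0)|\geq c$, and $|Q_0|\leq C$ for
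$|z|\leq\lambda_2$. By Jensen's formula, $Q_0$ has at most $B$ zeros $z_i$ in
$|z|<\lambda_1$, for some constant $B\geq1$. Dividing by the corresponding Blaschke product
and applying Harnack's inequality, we get $|Q_0(\lambda)|\geq c\prod_i|\lambda-z_i|$ for
$\lambda\leq\lambda_0$.

So if $M\geq2$, $k$ is large and $|Q(\lambda)|<\lambda^{Mk}$, then $\lambda$ lies within
$C\lambda_0^{(M-1)k/B}$ of one of at most $B|D_r|^k$ points. For each $M$, the ratios under
consideration have this property for all large $k$. The dimension of the set they form is
therefore at most
\[
   \frac{B\log|D_r|}{(M-1)\log(1/\lambda_0)},
\]
and we let $M\to\infty$.
\end{proof}

We also use the Erd\H os--Kahane theorem, in the form of \cite[Proposition~2.3]{Sh1}. It
provides a set of ratios of Hausdorff dimension zero outside which, for every $\omega$,
there are $C,\sigma>0$ such that
\begin{align}\label{decay}
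   |\hat\mu(\xi)|\leq C|\xi|^{-\sigma}.
\end{align}
Let $\mathcal E$ be the union of this set, the set in Lemma~\ref{L:sep}, and the countable
set in \eqref{generic}.

Let $\lambda\notin\mathcal E$ and $(1/p,1/q)\in P_\lambda$. Since $P_\lambda$ is open, we can
write
\[
   \Big(\frac1p,\frac1q\Big)=(1-\vartheta)\Big(\frac1{p_1},\frac1{q_1}\Big)
   +\vartheta\Big(\frac12,\frac12\Big)
\]
with $0<\vartheta<1$ and $(1/p_1,1/q_1)\in P_\lambda$. By \eqref{generic} and
Theorem~\ref{growth},
\[
   \|\mu*\varphi_\delta\|_{L^{p_1}\to L^{q_1}}\lesssim_\eps\delta^{-\eps},\qquad0<\delta\leq1,
\]
for every $\eps>0$.

Let $K_j$, $j\geq0$, be the Schwartz kernels of an inhomogeneous Littlewood--Paley
decomposition. Each $|K_j|$ is dominated by a combination of translates of
$\varphi_{2^{-j}}$ whose coefficients have bounded sum. Together with \eqref{decay}, this
gives
\[
   \|\mu*K_j\|_{L^{p_1}\to L^{q_1}}\lesssim_\eps2^{\eps j},\qquad
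   \|\mu*K_j\|_{L^2\to L^2}\lesssim2^{-\sigma j}.
\]
By interpolation, $\op{\mu*K_j}\lesssim_\eps2^{(\eps-\vartheta\sigma)j}$. We take
$\eps<\vartheta\sigma$ and sum over $j$ to obtain \eqref{main}. \qed

\end{document}
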